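# Recognition of Diameter Graphs and Inscribable Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is a *diameter graph in* $\mathbb R^d$ if its vertices can be placed at distinct points of $\mathbb R^d$ so that its edges are exactly the farthest pairs. A polytope is *inscribable* if it is combinatorially equivalent to one with all vertices on a sphere. We characterize the diameter graphs in $\mathbb R^3$ by the planarity of their bipartite double covers and a condition on odd cycles, and we recognize them in linear time. We then show that recognizing diameter graphs in $\mathbb R^d$ and recognizing inscribable $d$-polytopes are both $\exists\mathbb R$-complete for every fixed $d\ge4$. Inscribability, a problem going back to Steiner, was known to be decidable in polynomial time for $d=3$, but its hardness, due to Adiprasito, Padrol, and Theran, required unbounded dimension.

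## 1 Introduction

The diameter graph of a finite point set joins two points if their distance is the largest one in the set. These graphs are the subject of Vázsonyi's problem and of the finite case of Borsuk's problem. A polytope is inscribable if it has a realization with all vertices on a sphere. Steiner asked in 1832 which polytopes have this property.

We determine the complexity of recognizing both kinds of objects. Our results are as follows.

- Diameter graphs in $\mathbb R^3$ can be recognized in linear time (Theorem 4.1).
- For every fixed $d\ge4$, inscribability of $d$-polytopes is $\exists\mathbb R$-complete (Theorem 5.1).
- For every fixed $d\ge4$, recognition of diameter graphs in $\mathbb R^d$ is $\exists\mathbb R$-complete (Theorem 5.2).

Here $\exists\mathbb R$ is the class of problems reducible to the solvability of polynomial equations over the reals. It contains NP.

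**Inscribable polytopes.** Rivin [19] characterized the inscribable 3-polytopes, and his criterion can be tested in polynomial time [8]. Adiprasito, Padrol, and Theran [1] proved universality theorems for inscribed polytopes, which give $\exists\mathbb R$-hardness when the dimension is part of the input. The case of bounded dimension was left open; see also the survey of Padrol and Ziegler [17]. Without the sphere, Richter-Gebert [18] showed that realizability of 4-polytopes is $\exists\mathbb R$-complete. Our instances are always realizable as polytopes, so their hardness comes from the sphere alone.

**Diameter graphs.** Dol'nikov [6] showed that any two odd cycles of a diameter graph in $\mathbb R^3$ meet. Swanepoel [22] showed that its bipartite double cover has a centrally symmetric drawing on the sphere. Recently, Damásdi [4, 5] used rigidity theory to realize all extremal candidates, which correspond to the non-bipartite quadrangulations of the projective plane. This confirmed conjectures from [12, 15], and we credit the converse of Swanepoel's theorem to that work. Zaslavsky [24] described the corresponding projective embeddings by forbidden signed minors. Our contribution for $d=3$ is the double-cover criterion and the linear running time. We know of no earlier hardness result for diameter graphs in a fixed dimension.

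**Symmetry without asking for it.** To recognize double-threshold graphs, Kobayashi, Okamoto, Otachi, and Uno [11] give each vertex $v$ a copy $\bar v$ and look for a representation of the doubled graph that is symmetric under $v\leftrightarrow\bar v$. Their key point is that the representation is essentially unique, so the symmetry need not be imposed.

We use this idea in dimension three, where we take the same double cover and use Whitney's uniqueness theorem, as Negami [16] did for planar covers. In dimension four, a forced symmetry also appears, in a copying device: we double part of a polytope so that $v\mapsto\bar v$ is a Möbius transformation in *every* inscribed realization. This device is an inscribed counterpart of Richter-Gebert's connected sums and forgetful transmitters [18].

**Organization of the paper.** Section 2 collects known facts. Sections 3 and 4 give the characterization and the algorithm in $\mathbb R^3$. Section 5, which can be read independently of them, proves both hardness results.

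## 2 Preliminaries

Graphs are finite and simple. Cycles are called disjoint if they share no vertex.

### 2.1 Diameter graphs and double covers

A *representation* of $G=(V,E)$ in $\mathbb R^d$ is an injective map $p\colon V\to\mathbb R^d$ with $\|p_u-p_v\|\le1$ for all $u,v$, where equality holds exactly for $uv\in E$. We call $G$ a *diameter graph in* $\mathbb R^d$ if it has a representation. This includes edgeless graphs by convention.

The *double cover* $G'$ has vertices $v,\bar v$ for $v\in V$ and edges $u\bar v,\bar uv$ for $uv\in E$. Let $\varphi$ be the automorphism exchanging each $v$ with $\bar v$. If $G$ is connected and non-bipartite, then $G'$ is connected. A crossing-free drawing of $G'$ on $S^2$ is *symmetric* if the antipodal map preserves it and induces $\varphi$.

**Proposition 2.1** (Swanepoel [22]; Damásdi [4, 5]). *A graph $G$ is a diameter graph in $\mathbb R^3$ if and only if $G'$ has a symmetric drawing.*

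The only-if part is Theorem 2 of [22]. For completeness, the appendix proves the if part in the form stated here.

We also use the *SPQR tree* of a 2-connected graph $H$, which can be computed in linear time [7, 9]. It has the following properties.

- It is unique, so automorphisms of $H$ act on it.
- Each node has a *skeleton* on a subset of $V(H)$. This is a cycle, a bundle of parallel edges, or a simple 3-connected graph.
- Each edge $e=uv$ of a skeleton stands for a connected subgraph $H_e$ that meets the skeleton's vertex set in $\{u,v\}$. These subgraphs partition $E(H)$ and share only skeleton vertices. Either $H_e$ is the edge $uv$, or $\{u,v\}$ separates $H$.
- Each tree edge and each bundle determines a separating pair. Non-consecutive vertices of a cycle skeleton also form one.
- If $H$ is planar, then so are all skeletons and all graphs $H_e+uv$.

### 2.2 Polytopes and spheres

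We identify a face with its vertex set. A polytope is given as input by the list of its facets. A *ridge* is a facet of a facet. We use the following standard facts.

**Observation 2.2.**

1. *If every ridge of every member of a nonempty family of facets lies in a second member, then the family contains all facets.*
2. *Let $F$ be the set of points of a finite configuration that lie on a facet hyperplane. After a sufficiently small perturbation that keeps $F$ in a hyperplane, $F$ is still such a set.*

The first holds because the dual graph is connected, and the second by continuity. Both apply also in homogeneous coordinates.

A *Möbius transformation* of a sphere is the restriction of a projective transformation that preserves the sphere. It preserves circles and the combinatorial types of inscribed polytopes. For each projective point $o$ off the sphere, there is a Möbius transformation exchanging the two points of the sphere on each secant line through $o$. It is the reflection in $o$ with respect to the quadratic form defining the sphere.

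**Proposition 2.3** (see [13, 21]). *It is $\exists\mathbb R$-complete to decide whether a nonzero integer polynomial of degree at most four, with coefficients written in unary, has a real zero.*

Such instances arise by summing the squares of equations of the forms $x=1$, $x+y=z$, and $xy=z$.

## 3 Characterization in three dimensions

This section replaces the symmetric drawing in Proposition 2.1 by ordinary planarity.

**Theorem 3.1.** *The following conditions on a graph $G$ are equivalent.*

1. *$G$ is a diameter graph in $\mathbb R^3$.*
2. *$G'$ has a symmetric drawing.*
3. *$G'$ is planar and $G$ has no two disjoint odd cycles.*

We first prove necessity and treat graphs in which one vertex meets all odd cycles. In the remaining case, we find a 3-connected core of $G'$, whose unique embedding supplies the symmetry.

**Lemma 3.2** (cf. [22]). *If $G'$ has a symmetric drawing, then $G$ has no two disjoint odd cycles.*

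*Proof.* An odd cycle lifts to a simple closed curve $C=-C$. By Brouwer's fixed-point theorem, the antipodal map exchanges the two discs bounded by $C$. A connected set disjoint from $C$ lies in one of them, so it is not centrally symmetric. ∎

Call $G$ *almost bipartite* if $G-v$ is bipartite for some vertex $v$.

**Lemma 3.3.** *If $G$ is almost bipartite and $G'$ is planar, then $G'$ has a symmetric drawing.*

*Proof.* Let $(S,T)$ be a bipartition of $G-v$, and let $H=G'[S\cup\bar T\cup\{v,\bar v\}]$. Then $G'=H\cup\varphi(H)$, and the two parts share only $v$ and $\bar v$.

The graph $H+v\bar v$ is planar. Indeed, if $H$ has a $v$–$\bar v$ path, then so does $\varphi(H)$, and $G'$ contains a subdivision of $H+v\bar v$. Otherwise the new edge joins two components.

Hence $H$ can be drawn in a narrow lune whose corners are $v$ and $\bar v$. Draw $\varphi(H)$ antipodally. ∎

**Lemma 3.4.** *Suppose that $G$ is not almost bipartite.*

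1. *If $G$ has two non-bipartite blocks, then it has two disjoint odd cycles.*
2. *If $B$ is the only non-bipartite block, then $B'$ is 2-connected and the center of its SPQR tree is a node with a 3-connected skeleton $R$. Moreover, $\varphi$ acts on $R$, and $R$ has no edge $v\bar v$.*

*Proof.* (1) We may assume that two non-bipartite blocks $B_1,B_2$ share a vertex $v$. Take an odd cycle avoiding $v$. Since $v$ separates $B_1-v$ from $B_2-v$, this cycle misses one of the two blocks.

(2) For every $v\in V(B)$, the graph $B-v$ is connected and non-bipartite. Thus $B'-\{v,\bar v\}$ is connected. It follows that $B'$ is 2-connected and has no $\varphi$-invariant separating pair.

The center of the tree is invariant, so it is neither a tree edge nor a bundle. Hence $\varphi$ acts on a central skeleton $R$. An edge $v\bar v$ of $R$ would be an edge of $B'$ or give an invariant separating pair, and both are impossible. If $R$ were a cycle, then $v$ and $\bar v$ would be non-consecutive on it and again separate $B'$. ∎

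We call $R$ the *core* of $G'$.

**Lemma 3.5.** *In the situation of Lemma 3.4(2), let $G'$ be planar. If some face of the core contains a pair $v,\bar v$, then $G$ has two disjoint odd cycles. Otherwise $G'$ has a symmetric drawing.*

*Proof.* By Whitney's theorem, the facial cycles of $R$ do not depend on the embedding, so $\varphi$ permutes them. Two distinct faces of a 3-connected plane graph meet in at most a vertex or an edge. Hence no pair $v,\bar v$ lies on two faces. It follows that a face is invariant exactly when it contains such a pair, and that distinct invariant faces have disjoint boundaries.

As $\varphi$ fixes no vertex or edge of $R$, the numbers of vertices and edges are even. By Euler's formula, so is the number of faces, and hence the number of invariant faces.

Suppose that an invariant face exists. Then there are two. For each, take the union of the graphs $B'_e$ over its boundary edges. These two subgraphs are disjoint, connected, and invariant. Each contains a path from some $v$ to $\bar v$. Their projections to $G$ are therefore disjoint and non-bipartite.

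Now suppose that no face is invariant. Extend $\varphi$ to a homeomorphism of the sphere, first over edges and then over faces. In each exchanged pair, choose the map on one member and use its inverse on the other. The result is an involution without fixed points. Its quotient is the projective plane, so it is conjugate to the antipodal map. Thus $R$ can be drawn symmetrically.

For each pair $e,\varphi(e)$ of edges of $R$, draw $B'_e$ in a thin disc along $e$ and draw its image antipodally. Finally, each component of $G-E(B)$ is bipartite and contains at most one vertex of $B$. It lifts to two disjoint planar copies. Draw one in a small disc that meets the present drawing only at its attachment vertex, if any, and draw the other antipodally. ∎

*Proof of Theorem 3.1.* Proposition 2.1 gives 1⇔2, and Lemma 3.2 gives 2⇒3. Lemmas 3.3–3.5 give 3⇒2. ∎

## 4 Linear-time recognition algorithm

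**Theorem 4.1.** *Whether a graph with $n$ vertices and $m$ edges is a diameter graph in $\mathbb R^3$ can be decided in $O(n+m)$ time.*

*Proof.* Perform the following steps in order.

1. Reject if $G'$ is not planar.
2. Accept if $G$ is almost bipartite.
3. Reject if $G$ has two non-bipartite blocks.
4. Embed the core of $G'$, and accept exactly when no face contains a pair $v,\bar v$.

Correctness follows from Theorem 3.1 and Lemmas 3.3–3.5.

The graph $G'$ has $2n$ vertices and $2m$ edges. Planarity testing and embedding take linear time [10], as do the computation of blocks, of the SPQR tree, and of its center. For Step 2, Cai and Schieber [3] compute the intersection of all odd cycles in linear time. The test in Step 4 scans each face once. ∎

## 5 Hardness in four and more dimensions

**Theorem 5.1.** *For every fixed $d\ge4$, deciding whether a list of sets is the facet list of an inscribable $d$-polytope is $\exists\mathbb R$-complete. Hardness holds even if the input is promised to be the facet list of a $d$-polytope. For $d=4$, all facets may be taken to be tetrahedra, square pyramids, and triangular prisms.*

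**Theorem 5.2.** *For every fixed $d\ge4$, recognizing diameter graphs in $\mathbb R^d$ is $\exists\mathbb R$-complete. For $d=4$, this holds even for bipartite graphs.*

Both theorems come from one construction. Let $\mathcal F$ be a family of subsets of a finite set. An *$\mathcal F$-circular placement* is an injective map of that set into a sphere, of any dimension, such that each member of $\mathcal F$ lies on a circle containing no other placed point.

**Proposition 5.3.** *Given a polynomial $g$ as in Proposition 2.3, one can compute in polynomial time the facet list of a 4-polytope $P$, with facets as in Theorem 5.1, and a family $\mathcal F$ of 2-faces that does not cover all vertices, such that the following are equivalent.*

1. *$g$ has a real zero.*
2. *$P$ is inscribable.*
3. *The vertices of $P$ have an $\mathcal F$-circular placement.*

The proof has four steps.

1. We encode $g$ by collinearities of points whose left-to-right order is known (Lemma 5.4).
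2. We show that circles joining a configuration to its double force a symmetry (Lemma 5.5).
3. We glue inscribed polytopes along such doubles, omitting one point at each gluing (Lemma 5.6).
4. For each constraint, we copy the configuration repeatedly until only the points of that constraint remain. A single 2-face then tests it.

### 5.1 Ordered point configurations

We use von Staudt's constructions, as in Mnëv's theorem [14]. To control the order of the points, we homogenize $g$ and scale a solution down; for homogeneous systems in this context, see [20].

**Lemma 5.4.** *From $g$ one can compute in polynomial time a linearly ordered set $K_0$ of even size, an initial segment $K_-$, and triples $T_0,\dots,T_N\subseteq K_0$, each meeting both $K_-$ and $K_0\setminus K_-$, with the following properties.*

*(a) If $g$ has a real zero, then $K_0$ can be placed in $\mathbb R^2$ so that $T_1,\dots,T_N$ are collinear and $T_0$ is not. The first coordinates are strictly increasing, lie in $(-1,1)$, and are negative on $K_-$ and positive elsewhere.*

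*(b) If $K_0$ has an injective placement in a Euclidean space in which $T_1,\dots,T_N$ are collinear and $T_0$ is not, then $g$ has a real zero.*

*Proof.* Let $F(x_0,\dots,x_n)=x_0^4\,g(x_1/x_0,\dots,x_n/x_0)$. Substitute $x_i=c_i-a_i-b_i$ and expand:
$$F=\mu_1+\dots+\mu_k-\nu_1-\dots-\nu_l .$$
Here the $\mu_i$ and $\nu_j$ are monic monomials, possibly repeated. Take two more variables $s,t$. The *terms* are all monic monomials of degree at most four in the $a_i,b_i,c_i$, together with
$$\sigma_i=s+\mu_1+\dots+\mu_i\ \ (0\le i\le k),\qquad \rho_j=t+\nu_1+\dots+\nu_j\ \ (0\le j\le l),\qquad \omega=\sigma_k+t .$$

Regard every term other than $1$ as an unknown. For each monomial $u$ of degree at least two, impose one factorization $u=vw$ into monomials of smaller degree. Also impose
$$\sigma_i=\sigma_{i-1}+\mu_i,\qquad \rho_j=\rho_{j-1}+\nu_j,\qquad \omega=\sigma_k+\rho_0,\qquad \omega=\rho_l+\sigma_0 .$$
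The solutions of this system correspond to the values of $(a,b,c,s,t)$ with $F=0$. So $g$ has a real zero exactly when there is a solution with $c_0\ne a_0+b_0$.

*A base solution.* Setting $c_i=a_i+b_i$ for all $i$ solves the system. The terms then become pairwise distinct polynomials in $a,b,s,t$. For the monomials, this follows from unique factorization. For the other terms, it follows from the occurrences of $s,t$ and the positivity of all coefficients.

Assign positive integers to these variables one at a time, keeping the polynomials distinct. Each pair excludes at most four values at each step. In polynomial time we obtain a *base solution* with distinct positive values.

If $g(x^*)=0$, put $x_0^*=1$ and $c_i=a_i+b_i+\lambda x_i^*$. For small $\lambda\neq0$, this gives solutions arbitrarily near the base solution with $c_0\ne a_0+b_0$.

*Points.* Take $O=(0:0:1)$, $X=(1:0:0)$, $Y=(0:1:0)$, and, for each term $v$,
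$$A_v=(v:0:1),\quad B_v=(0:v:1),\quad C_v=(v:-1:0),\quad D_v=(v:1:1).$$
Require the triples
$$OXA_v,\quad OYB_v,\quad XYC_v,\quad B_1XD_v,\quad A_vB_1C_v,\quad A_vB_vC_1,\quad A_vD_vY \tag{1}$$
to be collinear. We have
$$\det(A_u,B_v,C_w)=u-vw,\qquad \det(A_u,D_v,C_w)=u-v-w .$$
Thus each equation becomes one more collinearity. Finally, require $A_{c_0}D_{a_0}C_{b_0}$ to be non-collinear.

Consider any injective placement satisfying these requirements. The points $O,X,Y$ are not collinear, since otherwise (1) puts all points on one line. All points lie in their plane. Choose projective coordinates in which $O,X,Y,A_1,B_1$ are as displayed. The position of $A_v$ defines a value for $v$, and (1) forces the displayed positions of $C_v,B_v,D_v$. We obtain a solution with $c_0\ne a_0+b_0$.

*The order.* The base solution gives distinct rational points. Choose a rational affine chart in which they are finite and have distinct first coordinates in $(0,1)$. This takes polynomial time, because only polynomially many points and directions must be avoided. All solutions near the base solution give the same order.

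For each required triple $\{u,v,w\}$, add a new point $z$ and replace the triple by $\{z,u,v\}$ and $\{z,u,w\}$. The first must be collinear, and the second inherits the old requirement. In an injective placement, these two requirements imply the old one. In (a), we can place $z$ on the line $uv$ with any prescribed first coordinate in $(-1,0)$.

Let the new points, in any fixed order, form $K_-$, and let $T_0$ be the only triple required to be non-collinear. If necessary, append one unconstrained point to make $|K_0|$ even. ∎

### 5.2 Doubling and forced symmetry

**Lemma 5.5.** *Let $\Delta$ be a family of triangles that covers a set $A$ and is connected through shared edges. Let $u,\bar u$ $(u\in A)$ be distinct points on a sphere. Suppose that, for every edge $uv$ of $\Delta$, the points $u,v,\bar u,\bar v$ lie on a circle containing none of the others. Then a Möbius transformation maps every $u$ to $\bar u$.*

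*Proof.* For a triangle $uvw$, the lines $u\bar u$, $v\bar v$, $w\bar w$ are distinct and pairwise coplanar. They do not lie in one plane, since six points would then lie on one circle. Hence they pass through a common projective point.

Triangles sharing an edge give the same point, so all lines $u\bar u$ pass through one point $o$. Two of these lines meet the sphere in four distinct points, so $o$ is off the sphere. The reflection in $o$ is the required transformation. ∎

For a cyclically ordered set $J$, let $\operatorname{cyc}(J)$ be the set of its consecutive pairs. For two further points $p,q$, let
$$\Delta(J)=\{e\cup\{p\},\ e\cup\{q\}: e\in\operatorname{cyc}(J)\}$$
be the boundary of the bipyramid over $J$. A vertex $m$ of a 4-polytope is a *port with link* $\Delta(J)$ if the facets containing it are exactly the sets $\tau\cup\{m\}$ with $\tau\in\Delta(J)$.

**Lemma 5.6.** *Let $P_1,P_2$ be 4-polytopes inscribed in $S^3$, with vertex sets $V_1,V_2$. Suppose that $m$ is a port of both, with links $\Delta_1=\Delta(J)$ and $\Delta_2=\Delta(J\setminus\{x\})$, where $x\in J$ and $|J|\ge5$. There is a Möbius transformation $w\mapsto\bar w$ such that $V_1\setminus\{m\}$ and $\overline{V_2\setminus\{m\}}$ are disjoint, and the convex hull of their union has exactly these facets:*

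1. *the facets of $P_1$ avoiding $m$;*
2. *the images of the facets of $P_2$ avoiding $m$;*
3. *the triangular prisms $\tau\cup\bar\tau$, for $\tau\in\Delta_1\cap\Delta_2$;*
4. *the square pyramids $\{x,u,v,\bar u,\bar v\}$, for $\{x,u,v\}\in\Delta_1$;*
5. *the two tetrahedra $\{x\}\cup\bar\tau$, for $\tau\in\Delta_2\setminus\Delta_1$.*

*In particular, $\{u,v,\bar u,\bar v\}$ is a 2-face for every edge $uv$ of $\Delta_1$ avoiding $x$.*

*Proof.* Identify $S^3$ with $\mathbb R^3\cup\{\infty\}$ so that $m=0$ and all vertices are finite. Up to a linear isomorphism and positive scaling, the homogeneous coordinates of $z\in\mathbb R^3$ are $(\|z\|^2,1,z)$.

Put $w^*=w/\|w\|^2$. Factoring out the vector of $m$ shows that
$$U_i=\operatorname{conv}\{w^*:w\in V_i\setminus\{m\}\}$$
is the vertex figure of $P_i$ at $m$. Its boundary is therefore $\Delta_i$, and the points $w^*$ with $w$ outside the link are interior.

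Define $\bar w=\delta w^*$ for small $\delta>0$. This is the inversion in a small sphere around $m$. All barred points tend to $m$ as $\delta\to0$, so the sets of type 1 are facets. Applying the inversion and exchanging the roles of $P_1$ and $P_2$ gives type 2.

For the remaining types, multiply the second homogeneous coordinate by $\delta$ and rescale each vector. The vectors of $w$ and $\bar w$ become
$$(1,\ \delta\|w^*\|^2,\ w^*)\qquad\text{and}\qquad(\delta\|w^*\|^2,\ 1,\ w^*). \tag{2}$$
These expressions also make sense at $\delta=0$. For $n\in\mathbb R^3$, let $h_i$ be the maximum of $n\cdot z$ over $z\in U_i$. At $\delta=0$, the functional $(h_1,h_2,-n)$ is nonnegative on all the vectors. It vanishes exactly on the maximizers in $U_1$ and the barred maximizers in $U_2$. We choose $n$ in three ways.

- For $\tau\in\Delta_1\cap\Delta_2$, the polytopes $U_1,U_2$ have the same outer normal at $\tau$, because they share a vertex outside $\tau$. This gives type 3.
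- The outer normal of $U_1$ at $\{x,u,v\}$ is maximized on $U_2$ exactly along the edge $uv$. This gives type 4.
- For $\tau\in\Delta_2\setminus\Delta_1$, the point $x^*$ lies strictly beyond the plane of $\tau$, since otherwise $\tau$ would lie in a facet of $U_1$. It is the only such vertex of $U_1$. The outer normal of $U_2$ at $\tau$ thus gives type 5.

At $\delta=0$, each of these sets has rank four and the stated shape. The two vectors in (2) always differ by a multiple of $(1,-1,0)$. Hence, for every $\delta$, these sets have rank at most four, and their quadrilaterals have rank at most three. By Observation 2.2, they are facets of the stated shapes for small $\delta>0$.

It remains to check that each ridge of a listed facet lies in two listed facets.

- A ridge of a facet of type 1 lies in another such facet or is a triangle of $\Delta_1$. Every triangle of $\Delta_1$ lies in a facet of type 1 and in one of type 3 or 4.
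- The same holds for type 2, with the barred triangles of $\Delta_2$ and types 3 and 5.
- The ridges $\{u,v,\bar u,\bar v\}$ and $\{x,u,\bar u\}$ lie in the two facets arising from the triangles of $\Delta_1$ at $uv$ and at $xu$, respectively.
- A ridge $\{x,\bar u,\bar v\}$ lies in facets of types 4 and 5, or in both facets of type 5.

By Observation 2.2, the list is complete. ∎

### 5.3 The polytope

*Proof of Proposition 5.3.* Apply Lemma 5.4. Append an element $\infty$ to $K_0$ to obtain a cyclically ordered set $K$, and let $Q_j=T_j\cup\{\infty\}$.

We first assume that $g$ has a real zero and build an inscribed polytope. Its facet list will depend only on the output of Lemma 5.4.

*The pieces.* Take the placement in Lemma 5.4(a) and multiply all second coordinates by a small $\varepsilon>0$. Map it to $S^3$ by
$$(\xi,\eta)\mapsto\frac{(2\xi,\ \xi^2+\eta^2-1,\ 2\eta,\ 0)}{\xi^2+\eta^2+1},\qquad \infty\mapsto(0,1,0,0).$$
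Then $Q_1,\dots,Q_N$ are concyclic and $Q_0$ is not. At $\varepsilon=0$, the set $K$ lies in its cyclic order on the circle $x_3=x_4=0$. By the conditions on the first coordinates, each polygon $Q_j$ then has the origin in its interior.

On the circle $x_1=x_2=0$, take a regular polygon $W$ with $2N+4$ vertices. Let $m_0,\dots,m_{N+1}$ be every second vertex, with $m_0=(0,0,1,0)$, and let $p_j,q_j$ be the neighbors of $m_j$. For each $j\le N$, fix a chain
$$K=J_{j,0}\supset J_{j,1}\supset\dots\supset J_{j,r}=Q_j$$
that deletes one element at each step. Its length $r=|K|-4$ is odd. The pieces are the convex hulls of the following sets:

- the *root* $K\cup W$;
- the *middle pieces* $J_{j,i}\cup\{p_j,m_j,q_j,-m_j\}$, for $0<i<r$;
- the *leaves* $Q_j\cup\{p_j,m_j,q_j\}$.

At $\varepsilon=0$, each piece consists of two polygons in orthogonal planes. Suppose that a side $e$ of the first is defined by a valid inequality $a\cdot(x_1,x_2)\le1$, and a side $f$ of the second by $b\cdot(x_3,x_4)\le1$. Then $a\cdot(x_1,x_2)+b\cdot(x_3,x_4)\le1$ defines the tetrahedral facet $e\cup f$. This facet persists for small $\varepsilon$.

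In the root and the middle pieces, all sides qualify, and Observation 2.2 shows that there are no other facets. Thus the $m_j$ are ports of the root, and $\pm m_j$ are ports of the middle pieces. No facet contains two of these ports.

In a leaf, we get eight tetrahedra, with $f=p_jm_j$ or $f=m_jq_j$. For $j\ge1$, the pyramids $Q_j\cup\{p_j\}$ and $Q_j\cup\{q_j\}$ are also facets. Indeed, they are facets at $\varepsilon=0$ because the arc $p_jm_jq_j$ is shorter than a semicircle, and $Q_j$ stays planar.

For $j=0$, the set $Q_0$ is a nearly flat tetrahedron in the hyperplane $x_4=0$. Its two lower triangles with respect to $x_3$ share a diagonal of $Q_0$. Let $\tau$ be one of them. Its plane is $x_3=\ell(x_1,x_2)$, where $\ell$ is affine and tends to zero with $\varepsilon$. Write $p_0,q_0=(0,0,\cos\theta,\mp\sin\theta)$. The affine functions
$$x_3-\ell(x_1,x_2)\pm\frac{\cos\theta-\ell(0,0)}{\sin\theta}\,x_4$$
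show that $\tau\cup\{p_0\}$ and $\tau\cup\{q_0\}$ are facets. Replacing $\eta$ by $-\eta$ switches the diagonal, so we may prescribe it in advance.

By Observation 2.2, we have found all facets of the leaves. In particular, $m_j$ is a port of the $j$th leaf, with link $\Delta(Q_j)$.

*Gluing.* Start with the root. For each $j\le N$, attach the pieces belonging to $J_{j,1},\dots,J_{j,r}$ in turn by Lemma 5.6, using the ports $m_j,-m_j,m_j,\dots$ alternately. Since $r$ is odd, the leaf is attached at $m_j$.

Before attaching a piece, apply to it the Möbius transformation that took the preceding piece to its present position. The two ports and their common link vertices then coincide, as the lemma requires. Facets at unused ports survive each gluing, since they are of type 1 or 2.

Call the result $P$. Lemma 5.6 is a combinatorial rule for its facet list, so this list can be computed in polynomial time for every $g$, whether or not $g$ has a zero. Let $\mathcal F$ consist of all quadrilateral 2-faces and one of the two triangular 2-faces contained in the leaf copy of $Q_0$. The vertex $m_{N+1}$ lies in no member of $\mathcal F$.

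*The equivalence.* The construction proves 1⇒2, and 2⇒3 is immediate.

Assume 3. At each gluing, Lemma 5.5 applies to the triangles of $\Delta_1$ avoiding $x$. Hence the leaf copy of $Q_j$ is a Möbius image of its root copy. For $j\ge1$, the leaf copy belongs to $\mathcal F$ and is concyclic. For $j=0$, it is not concyclic, because three of its points form a member of $\mathcal F$. Stereographic projection from the root copy of $\infty$ now gives a placement as in Lemma 5.4(b). Thus $g$ has a real zero.

*The list always describes a polytope.* For arbitrary $g$, choose first coordinates with the order, range, and signs in Lemma 5.4(a). Run the construction with $\varepsilon=0$, treating $Q_0$ like the other $Q_j$. The resulting polytope has the desired facets with one exception: the leaf for $j=0$ has two pyramids over $\bar Q_0$ in place of four tetrahedra. Here bars refer to the gluing of that leaf.

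Let $t_1,t_2,t_3,t_4$ be the cyclic order of $Q_0$, with prescribed diagonal $t_2t_4$. In homogeneous coordinates, replace $\bar t_1$ by $z=\bar t_1+\lambda t_1$, for small $\lambda>0$. Apart from the two pyramids and their base, every facet or 2-face that contains $\bar t_1$ and is not a simplex also contains $t_1$. So all other facets survive with their shapes.

Since $\bar Q_0$ is a convex quadrilateral, there are $\alpha_i>0$ with
$$\alpha_1z+\alpha_3\bar t_3=\alpha_2\bar t_2+\alpha_4\bar t_4+\alpha_1\lambda t_1 .$$
Fix one pyramid. Consider the functional, close to its defining functional, that vanishes on its apex, on $\bar t_2,\bar t_4$, and on one of $z,\bar t_3$. It is positive on all vertices outside the pyramid, including $t_1$. By the displayed relation, it is positive on the other of $z,\bar t_3$. Both pyramids therefore split along the prescribed diagonal, and Observation 2.2 shows that we have the desired facet list. ∎

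### 5.4 Proofs of the two theorems

*Proof of Theorem 5.1.* For fixed $d$, the statement that given points have a prescribed facet list is a polynomial-size Boolean combination of signs of determinants. Adding the equations of the sphere shows membership in $\exists\mathbb R$.

Propositions 2.3 and 5.3 give hardness for $d=4$. For larger $d$, take iterated pyramids. A facet of an inscribed polytope is inscribed. Conversely, a pyramid over an inscribed polytope can be inscribed with its base on the equator and its apex at a pole. ∎

*Proof of Theorem 5.2.* Membership follows from the definition. For hardness, take $P$ and $\mathcal F$ from Proposition 5.3, and let $X$ be the vertex set of $P$. For each $S\in\mathcal F$, add three new vertices whose neighbors in $X$ are exactly the elements of $S$. Call the set of new vertices $Y$. Join this bipartite graph completely to a clique $Z$ of size $k=d-4$, and call the result $G$.

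In a representation, $Z$ is a regular simplex with unit edges. Let $M$ be the set of points at distance one from all of $Z$. For $k=0$, we have $M=\mathbb R^4$. For $k\ge1$, the set $M$ is a 4-sphere of radius $\varrho$ with $\varrho^2=(k+1)/(2k)$, and we regard it as centered at the origin of $\mathbb R^5$.

Suppose that $G$ has a representation. The three points added for $S$ lie on a unit sphere around a point of $S$, so they are affinely independent. If $k\ge1$, they also lie in the hyperplane $\{y:x\cdot y=\varrho^2-\tfrac12\}$ for any $x\in S$. This hyperplane misses the origin, so they are linearly independent.

In both cases, the points of $M$ at distance one from all three form a circle, which meets $X$ exactly in $S$. We obtain an $\mathcal F$-circular placement, after an inverse stereographic projection if $k=0$. Hence $g$ has a real zero.

Conversely, suppose that $g$ has a real zero, and inscribe $P$ in $S^3$. For each $S\in\mathcal F$, choose three supporting hyperplanes that meet $P$ exactly in the face $S$. Each defines a closed cap $\{u\in S^3:u\cdot n\ge h\}$ that meets $X$ exactly in $S$, on its boundary. Some vertex lies outside all these caps. A Möbius dilation away from that vertex moves all caps into an arbitrarily small neighborhood of one point. We may therefore assume that their centers $n$ are as close together as we wish.

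For $u\in S^3$, define a point of $M$ by
$$\gamma(t,u)=\begin{cases}tu&(k=0),\\ (\varrho\cos t,\ \varrho(\sin t)\,u)&(k\ge1).\end{cases}$$
Place $x\in X$ at $\gamma(\varepsilon,x)$, for small $\varepsilon>0$. For $0<t<\pi$, the distance $\|\gamma(\varepsilon,u)-\gamma(t,-n)\|$ is a strictly increasing function of $u\cdot n$. It is below one at $t=0$ and above one at $t=\pi$.

For each cap, choose $t\in(0,\pi)$ so that this distance is one when $u\cdot n=h$, and place the corresponding vertex of $Y$ at $\gamma(t,-n)$. Its distance is one from the points of $S$ and less than one from the rest of $X$. The point determines the cap, so the points of $Y$ are distinct.

As $\varepsilon\to0$, the set $X$ shrinks to a point $o$. All chosen values of $t$ tend to the unique value at which $\gamma(t,\cdot)$ has distance one from $o$. Since the centers $n$ are close together, $X$ and $Y$ are disjoint and each has diameter less than one. Together with $Z$, they represent $G$. ∎

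## 6 Conclusion

For both diameter graphs and inscribable polytopes, recognition is efficient in dimension three and $\exists\mathbb R$-complete in every higher dimension. Our copying device needs quadrilateral 2-faces, so it does not settle the inscribability of simplicial 4-polytopes or the closely related realizability of Delaunay triangulations in $\mathbb R^3$. We have also not determined which homotopy types occur as realization spaces of inscribed 4-polytopes.

## Appendix: The if part of Proposition 2.1

We claim no novelty for this statement; see [4, 5]. The proof uses Cauchy's sign argument and vertex splitting in the style of Whiteley [23].

**Step 1: extension.** Call a graph $Q$, together with a symmetric drawing of $Q'$, a *quadrangulation* if all faces are discs bounded by 4-cycles. We show that $G$ is a subgraph of one.

Pass to the quotient drawing of $G$ in the projective plane. Add subdivided arcs until all faces are discs. In each face, with boundary walk $w_1\dots w_k$, insert a new cycle $z_1\dots z_k$ and the edges $w_iz_i$. All faces are now bounded by cycles.

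Name the two lifts of each new vertex $z$ and $\bar z$ arbitrarily. Subdivide once each new edge that lifts to a pair $uv,\bar u\bar v$. The lift is now the bipartite double cover, so all faces have even length. In each face longer than four, add a vertex adjacent to every second boundary vertex.

**Step 2: independence of the edge lengths.** For a quadrangulation $Q$, order $N(v)$ counterclockwise around the unbarred vertex $v$. Call a representation $p$ *oriented* if
$$\det(p_a-p_v,\ p_b-p_v,\ p_c-p_v)>0$$
whenever $a,b,c\in N(v)$ occur in this cyclic order. We claim that the map from positions to squared edge lengths has surjective derivative at an oriented representation.

Otherwise there are edge weights $\omega$, not all zero, with $\sum_w\omega_{vw}(p_w-p_v)=0$ at every $v$. Lift their signs to $Q'$ and discard the edges of weight zero. By Cauchy's lemma [2], a simple plane graph with signed edges, having at least one edge, has a non-isolated vertex with at most two sign changes.

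Let $e_1,\dots,e_k$ be the remaining edge vectors at the corresponding vertex of $Q$, in cyclic order. Any two are independent, because they are distinct unit vectors at distance at most one. So $k\ge3$. After renumbering cyclically and possibly negating $\omega$, the positive weights are those of $e_1,\dots,e_j$ with $j\ge2$. Applying $\det(e_1,\cdot,e_j)$ to the equilibrium equation gives a positive sum, a contradiction.

It now suffices to find an oriented representation of every quadrangulation. By surjectivity, we can then slightly shorten the edges outside $G$ while keeping the others at length one, and delete the extra vertices.

**Step 3: contraction.** Consider a face $x\bar ay\bar b$. Call the pair $x,y$ *contractible* if it is non-adjacent in $Q$ and has no common neighbor besides $a,b$. Use the same term for $a,b$, with the roles exchanged.

If $x,y$ is not contractible, then $Q'$ contains a path $x\bar cy$ with $c\ne a,b$, or the path $x\bar ya\bar xy$. By planarity, this excludes a path $\bar az\bar b$ with $z\ne x,y$. So if neither pair is contractible, then neither has a third common neighbor, and $x,y,a,b$ span a $K_4$.

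By Euler's formula for the double cover, any $k\ge2$ vertices of $Q$ span at most $2k-2$ edges. Two different copies of $K_4$ sharing an edge would violate this bound. Hence, if no face has a contractible pair, all faces span the same $K_4$, and $Q=K_4$.

Let $x\bar ay\bar b$ be a face in clockwise order. Since the antipodal map reverses orientation, the cyclic orders have the form
$$x:(a,A,b),\qquad y:(b,B,a),\qquad a:(y,x,\dots),\qquad b:(x,y,\dots),$$
where $A,B$ are possibly empty sequences. For $Q=K_4$, the four resulting determinants are equal, so a regular tetrahedron or its mirror image is oriented.

Otherwise, choose the face so that $x,y$ is contractible. Collapse this face and its antipode, identifying $x,y$ to a vertex $v$. This gives a smaller quadrangulation $Q_0$, with order $(a,A,b,B)$ at $v$. By induction, it has an oriented representation $p$.

**Step 4: splitting.** Put $e_w=p_w-p_v$ and $n=e_b\times e_a$. Then $n\cdot e_w$ is positive for $w\in A$ and negative for $w\in B$.

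For a placement $q$ of $Q_0$ near $p$, let $q_x=q_v$, and obtain $q_y$ by rotating $q_v$ through an angle $t$ about the line $q_aq_b$. Require all edges of $Q_0$ to have length one, using $q_y$ in place of $q_v$ for the edges to $B$. By Step 2 and the implicit function theorem, there is a solution $q(t)\to p$. All edges of $Q$ then have length one. With the appropriate sense of rotation, $(q_y-q_x)/t\to\lambda n$ for some $\lambda>0$.

Take $t>0$ small. We have
$$\|q_y-q_w\|^2-\|q_x-q_w\|^2=-2\lambda t\,n\cdot e_w+o(t).$$
Thus the non-edges $yw$ with $w\in A$, and $xw$ with $w\in B$, are shorter than one. The distance between $q_x$ and $q_y$ is small and positive. All other distance conditions follow by continuity.

The orientation conditions also follow by continuity, except for triples at $a$ or $b$ that contain both $x$ and $y$. For the triple $(y,x,c)$ at $a$, the determinant divided by $\lambda t$ tends to
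$$\det(n,-e_a,e_c)=e_c\cdot e_b-(e_a\cdot e_b)(e_c\cdot e_a)\ \ge\ \tfrac12(1-e_a\cdot e_b)\|e_c\|^2>0 .$$
Here we used $\|e_c-e_a\|=1$ and $\|e_c-e_b\|\le1$. The case of $b$ is symmetric. So $q(t)$ is an oriented representation of $Q$. ∎
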